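\documentclass[11pt,reqno]{article}
\usepackage[width=15.7cm,height=24cm,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dist}{dist}
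\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A Tilting Method for Gaussian Fluctuations in Euclidean Optimization in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We prove a joint central limit theorem for the traveling-salesman length and the Held--Karp relaxation on $n$ independent points in $[0,1]^d$, in every dimension $d\ge2$, after a vanishing perturbation of the sampling density. The starting density may be uniform, or any positive H\"older density. The supremum norm of the perturbation can be kept below any prescribed sequence of the form $n^{-o(1)}$. For $d\ge3$ the boundary of a cube can outweigh the fluctuations of its contents, so the comparison that settles the planar case gives no information. We draw the density from a Gibbs measure whose energy is the mean optimal cost. A change-of-variables inequality for semiconcave functions shows that, under this measure, a power saving over the volume in the boundary estimate suffices to decouple a cube from its exterior. Convergence holds in quadratic Wasserstein distance, and the covariance is nondegenerate of order $n^{1-2/d}$. It follows that the Gaussian law is a limit point for a residual set of fixed continuous densities. The case of exactly uniform points in dimension $d\ge3$ is not settled here.

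\section{Introduction}

The shortest tour through $n$ independent points in $D=[0,1]^d$ has length of order $n^{1-1/d}$ and fluctuations of order $n^{1/2-1/d}$. \citet{Su2026} proved that these fluctuations are Gaussian when $d=2$. We treat every dimension, at the price of a change in the sampling density that tends to zero uniformly.

The planar proof rests on a coincidence of exponents. At unit intensity, the contents of a cube of side $r$ fluctuate on the scale $r^{d/2}$, while its interaction with the exterior has the surface scale $r^{d-1}$. The two agree only for $d=2$. In higher dimensions there is a plausible way for Gaussian behavior to fail. If two different bulk arrangements of the tour had the same mean cost per unit volume, the exterior could select either one, and the total cost would resemble the minimum of two Gaussian variables. Coexistence of this kind occurs in the three-dimensional random-field Ising model \citep{Imbrie1985}. We do not prove that tours have no such ties. We construct a law on densities under which ties have no effect.

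Divide the rescaled cube into small cells. Perturb the intensity in each cell by an amount of order $\eps$, using a family of angles $\theta$, each of which transfers mass between two neighboring cells. Let $\Phi(\theta)$ be the mean optimal cost for the resulting Poisson process, and choose the angles from
\begin{equation}\label{eq:intro-gibbs}
 \pi(d\theta)\ \propto\ e^{-\Phi(\theta)}\,d\theta .
\end{equation}
The density is then fixed, and the points are drawn independently from it. Informally, \eqref{eq:intro-gibbs} makes the density lean toward one arrangement. The arrangement need not be known, and it need not be translation invariant.

The main estimate concerns a cube $B$ of $r^d$ cells. Let $U_\xi$ be the mean cost when the cell counts outside $B$ are frozen at $\xi$, regarded as a function of angles inside $B$. Its average over $\xi$ is $\Phi$. Cutting and reconnecting the tour shows that $U_\xi-\Phi$ has oscillation $O(r^{d-1/(d-1)})$ on average. In addition, $U_\xi$ is semiconcave, because a solution that is optimal before the points move remains feasible afterward. We deduce that
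\begin{equation}\label{eq:intro-gradient}
 \E\int|\nabla U_\xi-\nabla\Phi|^2\,d\pi\le C\,r^{d-1/(2d-2)} .
\end{equation}
Thus the mean response to moving a point in $B$ hardly depends on the exterior. The boundary error is compared with the volume $r^d$, rather than with $r^{d/2}$, and this is why the dimension no longer matters. The weight $e^{-\Phi}$ is essential: Example~\ref{ex:untilted} shows that the underlying inequality is false for independent uniform angles.

Two further steps lead from \eqref{eq:intro-gradient} to a Gaussian limit. A second family of angles varies the intensity of each cell separately, and polynomial interpolation in these variables extends the estimate to differences of every fixed order. Next, in the orthogonal expansion of the cost, a term of bounded degree and large diameter must leave some annulus empty, and the estimate removes such terms. What remains is close in $L^2$ to a sum of independent block variables.

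\subsection{Joint limits in every dimension}

Write $T_n$ for the optimal tour length and $L_n$ for the Held--Karp value, computed with Euclidean distance on the same $n$ points. Let $\Sigma_n$ be the covariance matrix of $(T_n,L_n)$.

\begin{corollary}[Asymptotically uniform samples]\label{cor:main}
Let $d\ge2$, and let $\eps_n>0$ satisfy $n^c\eps_n\to\infty$ for every $c>0$. There are smooth probability densities $f_n$ on $D$, with $\|f_n-1\|_\infty\le\eps_n$, such that for $n$ independent points with density $f_n$,
\begin{equation}\label{eq:main}
 \Sigma_n^{-1/2}\begin{pmatrix}T_n-\E T_n\\ L_n-\E L_n\end{pmatrix}
 \xrightarrow[n\to\infty]{W_2}\cN_2(0,I).
\end{equation}
Both eigenvalues of $\Sigma_n$ have order $n^{1-2/d}$. The same holds, for large $n$, with any strictly positive H\"older probability density $f_0$ in place of $1$.
\end{corollary}

In particular, $T_n$ and the gap $T_n-L_n$ are asymptotically normal. If a fixed error in $W_2$ is allowed, the perturbation can be a negative power of $n$; see Theorem~\ref{thm:criterion}. There is also a consequence for densities that do not depend on $n$.

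\begin{corollary}[Generic fixed densities]\label{cor:baire}
Let $d\ge2$, and give the strictly positive continuous probability densities on $D$ the supremum metric. For every density in a dense $G_\delta$ subset, \eqref{eq:main} holds along a subsequence.
\end{corollary}

\subsection{Coexistence and related work}

The first-order law is due to \citet{BHH1959}; see \citet{Steele1997} for the classical theory and \citet{Chatterjee2019Lower} for lower bounds on the fluctuations. The central limit problem is raised in \citet{Chatterjee2014}. The closest earlier work is \citet{Su2026}, which solves it in the plane for tours, matchings and the Held--Karp value, with no perturbation and with convergent covariance. For $d=2$ that result is stronger than ours. We take from it the plan of approximating the centered cost by independent blocks, the conditioning on a count window, and the two-configuration proof of nondegeneracy. Its multiscale variance bound, based on \citet{AizenmanWehr1990}, is the step that we replace. We know of no earlier central limit theorem for the optimal tour in a fixed dimension $d\ge3$ with independent points whose densities stay bounded above and below.

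Other results in higher dimensions use additional structure. Stabilization \citep{PenroseYukich2001} requires convergence of local responses, which is unknown for tours. \citet{Chatterjee2019RFIM} treats the random-field Ising model in every dimension under plus or minus boundary conditions, and under arbitrary boundary conditions only for $d\le2$. The disordered monomer--dimer ground state is treated in \citet{KrishnanRay2024}, and the quadratic transport cost on the torus in \citet{FengMordant2026} and \citet{Feng2026}.

Small perturbations that enforce regularity are familiar from spin-glass theory \citep{GhirlandaGuerra1998}. Weighting the disorder by an exponential of the energy is known in physics as partial annealing \citep{DFM1994}. Estimate \eqref{eq:intro-gradient} is related to the principle that Gibbs measures with zero relative entropy density share their conditional distributions \citep[Chapter~15]{Georgii2011}. That principle assumes quasilocality and can fail for disordered systems \citep{KLR2004}. Here quasilocality is the desired conclusion, and semiconcavity serves as the hypothesis.

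\subsection{Organization and notation}

Section~\ref{sec:criterion} defines the random density and states the general theorem. Section~\ref{sec:tilt} proves the inequality behind \eqref{eq:intro-gradient}, and Section~\ref{sec:exterior} checks its hypotheses. Section~\ref{sec:blocks} constructs the independent blocks. Section~\ref{sec:fixed} fixes the sample size. The two applications are in Section~\ref{sec:applications}, and Section~\ref{sec:scope} describes what remains open.

Configurations are finite and labeled, and $S+S'$ is their union with multiplicity. We set $\dist(x,\varnothing)=0$. The oscillation of $g$ is $\osc g=\sup g-\inf g$. Matrix norms are Hilbert--Schmidt norms, and $W_2$ is the quadratic Wasserstein distance. The symbol $\E$ averages over points at a fixed density, and $\E_\pi$ averages over the density. Constants $C_0$ depend only on $d$, the costs and $f_0$. Constants $C_1$ may also depend on the mesh parameter $\eta_0$, and constants $C$ on all fixed accuracy parameters. None depends on $n$, $\eps$, the angles, or the size of a cube.

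\section{The tilting criterion}\label{sec:criterion}

\begin{definition}[Admissible cost]\label{def:admissible}
A function $H$ of finite configurations in $\R^d$ is admissible if it vanishes on configurations with at most one point and, for some $K<\infty$, satisfies the following conditions.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item For $m\ge2$,
\[
 H(x_1,\dots,x_m)=\min_{y\in\mathcal Y_m}\sum_{p<p'}y_{pp'}|x_p-x_{p'}|,
\]
where $\mathcal Y_m$ is a nonempty compact permutation-invariant set of nonnegative edge weights. It does not depend on the positions, and all weighted degrees are at most $K$.
\item $|H(S+x)-H(S)|\le K\dist(x,S)$ for all $S$ and $x$.
\item If $B$ is a closed axis-parallel cube with side $r$ and lower corner $z$, if $I\subset B$ is nonempty, and if $O$ avoids the interior of $B$, then
\[
 |H(I+O)-H(I)-H(O+z)|\le Kr\,|I|^{1-1/(d-1)} .
\]
\end{enumerate}
\end{definition}

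By (H1), $H$ is translation invariant and homogeneous of degree one. Moving one point a distance $t$ changes it by at most $Kt$.

Fix admissible costs $H_1,\dots,H_q$, and put $\mathbf H=(H_1,\dots,H_q)$. For a density $f$ on $D$, let $\mathbf H_{n,f}$ be the value of $\mathbf H$ on $n$ independent points with density $f$, and set
\[
 Z_{n,f}=n^{1/d-1/2}\bigl(\mathbf H_{n,f}-\E\mathbf H_{n,f}\bigr).
\]
Let $f_0$ be a strictly positive probability density on $D$ that is H\"older with exponent $\alpha_0$. Choose $a>0$ with $2a\le f_0\le1/(2a)$.

\subsection{The random density}

The construction has a mesh parameter $\eta_0\in(0,1]$ and an amplitude $0<\eps\le a/(2d+1)$. Let $\Lambda=[0,n^{1/d}]^d$ and $M=\lceil n^{1/d}/\eta_0\rceil$. Divide $\Lambda$ into $M^d$ equal cells, indexed by $\cI=\{1,\dots,M\}^d$. Their side $\eta$ lies in $[\eta_0/2,\eta_0]$. We identify a set of indices with the union of its cells. A \emph{bond} is a pair $e=(j,j')$ in $\cI$ such that $j'-j$ is a standard basis vector.

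Let $\bar u_j$ be the average of $f_0(n^{-1/d}\,\cdot\,)$ over cell $j$. Attach an angle $\varphi_j\in\R/2\pi\mathbb Z$ to each cell and an angle $\theta_e$ to each bond. Let $u$ be the function on $\Lambda$ whose value in cell $j$ is
\begin{equation}\label{eq:intensity}
 u_j=\bar u_j+\eps\cos\varphi_j+\eps\sum_{e=(j,j')}\cos\theta_e-\eps\sum_{e=(j',j)}\cos\theta_e .
\end{equation}
Then $a\le u\le1/a$. Let $\cP$ be a Poisson process of intensity $u$, and put
\begin{equation}\label{eq:pi}
 \Phi(\varphi,\theta)=\sum_{b=1}^q\E H_b(\cP),\qquad
 \pi(d\varphi,d\theta)=\frac{e^{-\Phi(\varphi,\theta)}}{\mathcal Z(\varphi)}\,d\theta\,d\varphi .
\end{equation}
Here $d\theta$ and $d\varphi$ are uniform probability measures, and $\mathcal Z(\varphi)=\int e^{-\Phi}d\theta$. Thus the cell angles are independent and uniform, and the bond angles have a Gibbs law given the cell angles. The random density is
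\begin{equation}\label{eq:density}
 f(x)=\frac{n\,u(n^{1/d}x)}{\int_\Lambda u},\qquad x\in D.
\end{equation}

\begin{theorem}[Tilting criterion]\label{thm:criterion}
Let $d\ge2$ and $\delta>0$. There are $\eta_0,c>0$ such that, for all sufficiently large $n$, the density \eqref{eq:density} with amplitude $\eps=n^{-c}$ has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\|f-f_0\|_\infty\le C_0n^{-c}$ for every value of the angles.
\item With $\pi$-probability at least $1-\delta$,
\begin{equation}\label{eq:criterion}
 W_2\bigl(\Law(Z_{n,f}),\ \cN_q(0,\Cov Z_{n,f})\bigr)\le\delta .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:fixed} gives $\kappa>0$ such that \eqref{eq:criterion} holds whenever $u$ is $\kappa$-additive, in the sense of Definition~\ref{def:additive}, and $n$ is large. Corollary~\ref{cor:additive} gives $\eta_0$ and $c\le\alpha_0/d$ for which this has probability at least $1-\delta$. For (i), note that $|u_j-\bar u_j|\le(2d+1)\eps$ and $|\int_\Lambda u-n|\le\eps n$. Replacing $f_0$ by its cell averages changes it by at most $C_0n^{-\alpha_0/d}\le C_0\eps$.
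\end{proof}

\section{The probabilistic argument}\label{sec:tilt}

Two functions that are uniformly close can have very different gradients. The next theorem rules this out, on average, for a random semiconcave function and its mean, provided that the point of evaluation is drawn from the Gibbs measure of the mean.

\begin{theorem}[Gradient bound under tilting]\label{thm:tilt}
Let $U_\xi$ be a smooth function on the torus $(\R/2\pi\mathbb Z)^\nu$ that depends on a random parameter $\xi$, with $\E|U_\xi(0)|<\infty$. Suppose that, for constants $A\ge1$ and $V>0$, almost surely and at every point,
\begin{equation}\label{eq:tilt-hyp}
 \nabla^2U_\xi\preceq A\,I,\qquad |\nabla U_\xi|^2+\|\nabla^2U_\xi\|^2\le AV .
\end{equation}
Put $U=\E U_\xi$, and let $\mu$ be the probability measure proportional to $e^{-U}$. Then, for $0<h\le1/(2A)$,
\begin{equation}\label{eq:tilt}
 \E\int|\nabla U_\xi-\nabla U|^2\,d\mu\le\frac{\E\osc(U_\xi-U)}{h}+A^2hV .
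\end{equation}
\end{theorem}

\begin{proof}
Fix $\xi$, and let $\Psi(x)=x-h\nabla U_\xi(x)$. On $\R^\nu$ this is the gradient of the strongly convex function $|x|^2/2-hU_\xi(x)$, and it commutes with translation by $2\pi\mathbb Z^\nu$. It therefore induces a diffeomorphism of the torus. The upper bound on the Hessian gives
\[
 U_\xi\circ\Psi\le U_\xi-h|\nabla U_\xi|^2+\tfrac12Ah^2|\nabla U_\xi|^2 .
\]
Since $\log(1-t)\ge-t-t^2$ for $t\le1/2$, we also have
\[
 \log\det\nabla\Psi\ge-h\Delta U_\xi-h^2\|\nabla^2U_\xi\|^2 .
\]
Changing variables and using \eqref{eq:tilt-hyp}, we obtain
\[
 \int e^{-U_\xi}=\int e^{-U_\xi\circ\Psi}\det\nabla\Psi
 \ge e^{-A^2h^2V}\int e^{-U_\xi}\exp\bigl\{h(|\nabla U_\xi|^2-\Delta U_\xi)\bigr\}.
\]
Replace the weight $e^{-U_\xi}$ by $e^{-U}$ in the first and last integrals. This loses a factor of at most $\exp\osc(U_\xi-U)$ in total. Jensen's inequality for $\mu$ now gives
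\[
 h\int\bigl(|\nabla U_\xi|^2-\Delta U_\xi\bigr)\,d\mu\le\osc(U_\xi-U)+A^2h^2V .
\]
By bounded convergence, $U$ is continuously differentiable and $\nabla U=\E\nabla U_\xi$. Integration by parts gives $\int\Delta U_\xi\,d\mu=\int\nabla U_\xi\cdot\nabla U\,d\mu$. Finally, average over $\xi$ and use
\[
 \E\bigl[|\nabla U_\xi|^2-\nabla U_\xi\cdot\nabla U\bigr]=\E|\nabla U_\xi-\nabla U|^2 .\qedhere
\]
\end{proof}

\section{Admissible costs and the influence of the exterior}\label{sec:exterior}

In this section and the next, $H$ denotes any one of $H_1,\dots,H_q$. We first reduce it to a function of the cell counts. We then check \eqref{eq:tilt-hyp} for the mean cost of a block with an arbitrary exterior.

\subsection{Cell counts}

The counts $N=(N_j)_{j\in\cI}$ are independent Poisson variables with means $m_j=\eta^du_j$. Given $N$, the points are independent and uniform in their cells. Hence
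\[
 F(N)=\E[H(\cP)\mid N]
\]
is a function that does not depend on the angles. It grows at most linearly in $N$. For a function $g$ of the counts and a bond $e=(j,j')$, put
\[
 D_jg(N)=g(N+1_j)-g(N),\qquad W_eg=D_jg-D_{j'}g ,
\]
where $1_j$ is the $j$th coordinate vector. Differentiating the Poisson weights gives
\begin{equation}\label{eq:derivative}
 \partial_{m_j}\E g=\E D_jg=\E\bigl[g\,(N_j/m_j-1)\bigr].
\end{equation}

\begin{lemma}\label{lem:counts}
For every value of the angles,
\begin{gather}
 \E|H(\cP)-F(N)|^2\le C_0\eta^2n,\label{eq:discretize}\\
 \|D_jF\|_4\le C_0,\qquad |W_eF|\le K\eta,\qquad
 |D_jF|\le C_0\eta\ \text{ on }\{N_j\ge1\}.\label{eq:differences}
\end{gather}
Resampling one count changes $F$ by at most $C_0$ in $L^4$. Under $\pi$, the conditional density of any $i$ angles given the others lies between $e^{-C_0i}$ and $e^{C_0i}$.
\end{lemma}

\begin{proof}
Resampling a point within its cell changes $H$ by at most $K\sqrt d\,\eta$. The Efron--Stein inequality \citep{EfronStein1981}, applied given $N$, proves \eqref{eq:discretize}.

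For $x\in\Lambda$ and $t\le\sqrt d\,n^{1/d}$, the ball of radius $t$ about $x$ meets $\Lambda$ in volume at least $c_dt^d$, where $c_d>0$. So the distance from $x$ to $\cP$ has bounded moments of all orders, and (H2) gives the first bound in \eqref{eq:differences}. The second follows by translating the added point from cell $j$ to cell $j'$. The third is (H2) in an occupied cell.

Let $\rho$ be the distance from cell $j$ to the points of $\cP$ outside it. By (H2), deleting all points in the cell changes $H$ by at most $KN_j(\rho+\sqrt d\,\eta)$. This has bounded $L^4$ norm, which proves the resampling assertion.

By \eqref{eq:derivative} and \eqref{eq:differences}, every first derivative of $\Phi$ is bounded by $C_0$. The same is true of $\log\mathcal Z$, whose derivatives are averages of those of $-\Phi$. Changing $i$ angles therefore changes the logarithm of the density in \eqref{eq:pi} by at most $C_0i$.
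\end{proof}

\subsection{Semiconcavity and boundary comparison}

Put
\[
 \gamma=\frac1{6(d-1)} .
\]
Let $B\subset\cI$ be a cube of $r^d$ cells with lower corner $z$. Let $B^-$ be $B$ with its outer layer of cells removed, and let $\cM$ be a set of pairwise disjoint bonds in $B^-$. Freeze all angles except $\vartheta=(\theta_e)_{e\in\cM}$. For a configuration $O$ avoiding the interior of $B$, define
\[
 G_O(\vartheta)=\E H\bigl((\cP\cap B)+O\bigr).
\]

\begin{lemma}\label{lem:potential}
Uniformly in $O$ and in the frozen angles,
\begin{gather}
 \nabla^2G_O\preceq C_1I,\qquad |\nabla G_O|^2+\|\nabla^2G_O\|^2\le C_1r^d,\label{eq:potential}\\
 \osc(G_O-G_\varnothing)\le C_1\bigl(r^{d-6\gamma}+\dist(z,O)\bigr).\label{eq:oscillation}
\end{gather}
\end{lemma}

\begin{proof}
Write $G$ for $G_O$ as a function of the variables $t_e=\eps\cos\theta_e$. It is smooth wherever the intensities are positive. With primes denoting derivatives of $t_e$ in $\theta_e$, the Hessian in $\vartheta$ is
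\[
 \diag(t_e')\,\nabla^2G\,\diag(t_e')+\diag(t_e''\,\partial_eG).
\]
It is therefore enough to show that $|\partial_eG|\le C_1$, that each row of $\nabla^2G$ has Euclidean norm at most $C_1$, and that $\nabla^2G\preceq C_1I$.

Let $F^O$ be the conditional mean of $H((\cP\cap B)+O)$ given the counts in $B$. As in Lemma~\ref{lem:counts}, $|W_eF^O|\le K\eta$. By \eqref{eq:derivative}, for $e,\tilde e\in\cM$ with $\tilde e=(j,j')$,
\[
 \partial_eG=\eta^d\,\E W_eF^O,\qquad
 \partial_{\tilde e}\partial_eG=\eta^{2d}\,\E\Bigl[W_eF^O\Bigl(\frac{N_j}{m_j}-\frac{N_{j'}}{m_{j'}}\Bigr)\Bigr].
\]
The variables in parentheses are centered and have variance at most $C_1$. They are independent for different $\tilde e$, since the bonds are disjoint. Bessel's inequality bounds the row norms.

For semiconcavity we move the points. Consider the two cells of a bond $(j,j')\in\cM$, with a coordinate in $[0,2\eta]$ along the bond. If their intensities are $u_j+s$ and $u_{j'}-s$, the inverse of the cumulative intensity in this coordinate is
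\[
 g_s(y)=\begin{cases}
 \dfrac{y}{u_j+s},&0\le y\le\eta(u_j+s),\\[8pt]
 2\eta-\dfrac{\eta(u_j+u_{j'})-y}{u_{j'}-s},&\eta(u_j+s)\le y\le\eta(u_j+u_{j'}).
 \end{cases}
\]
Applying $g_s\circ g_0^{-1}$ to that coordinate of every point in the two cells increases $t_e$ by $s$. For $|s|\le a/2$ we have $|g_s-g_0|\le C_1|s|$. Moreover, $|g_s+g_{-s}-2g_0|\le C_1s^2$ unless $|y-\eta u_j|\le\eta|s|$. Consequently
\begin{equation}\label{eq:quantile}
 \int|g_s+g_{-s}-2g_0|\,dy\le C_1s^2 .
\end{equation}

Let $v\in\R^{\cM}$ be small. Apply these maps with $s=\pm v_e$ on each bond, and let $\delta_p^\pm$ be the resulting displacement of the point $p$. Use weights that are optimal for the unmoved configuration $S=(\cP\cap B)+O$ as competitors for the two moved configurations $S^\pm$. For $w\ne0$,
\[
 |w+\delta|\le|w|+\frac{w\cdot\delta}{|w|}+\frac{|\delta|^2}{2|w|}.
\]
Let $\rho_p$ be the distance from $p$ to the other points of $S$. Summing over edges and using the degree bound gives
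\[
 H(S^+)+H(S^-)-2H(S)\le K\sum_p\Bigl(|\delta_p^++\delta_p^-|+\frac{|\delta_p^+|^2+|\delta_p^-|^2}{\rho_p}\Bigr),
\]
where $p$ ranges over the points in the cells of $\cM$. Such a point is at distance at least $\eta$ from $O$. Thus $1/\rho_p$ is at most $1/\eta$ plus the sum of $1/|p-p'|$ over the other points $p'\in\cP\cap B$ within distance $\eta$. Since $1/|x|$ is locally integrable for $d\ge2$, the sum of $1/\rho_p$ over the points of one bond has expectation at most $C_1$. Together with \eqref{eq:quantile}, this yields
\[
 G(t+v)+G(t-v)-2G(t)\le C_1|v|^2 ,
\]
and hence $\nabla^2G\preceq C_1I$.

Finally, put $I=\cP\cap B$. Using (H3) when $I$ is nonempty and (H2) when it is empty,
\[
 |H(I+O)-H(I)-H(O+z)|\le Kr\eta\,|I|^{1-1/(d-1)}+K\dist(z,O).
\]
By Jensen's inequality, the first term on the right has mean at most $C_1r^{1+d(d-2)/(d-1)}=C_1r^{d-6\gamma}$. The quantity $H(O+z)$ does not depend on $\vartheta$, so \eqref{eq:oscillation} follows.
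\end{proof}

\subsection{The mean response to moving a point}

For a bond $e$ in $B^-$, define
\[
 w_e=\E[W_eF\mid N_{B^c}]-\E W_eF .
\]
This measures the influence of the exterior counts on the mean cost of moving a point across $e$. It depends on $B$, on the angles and on $N_{B^c}$, and $|w_e|\le2K\eta$.

\begin{proposition}\label{prop:exterior}
For every cube $B\subset\cI$ of $r^d$ cells,
\[
 \sum_{e\subset B^-}\E_\pi\E w_e^2\le C_1\eps^{-2}r^{d-\gamma}.
\]
\end{proposition}

\begin{proof}
Sort the bonds in $B^-$ by direction and by the parity of their position in that direction. This gives $2d$ families of disjoint bonds. Fix one family $\cM$, and condition on all angles other than $\vartheta$. The conditional law of $\vartheta$ is proportional to $e^{-\Phi}$, and the law of $\cP\setminus B$ does not depend on $\vartheta$.

Let $\xi=N_{B^c}$, and regard
\[
 U_\xi=\Phi+\E[F\mid N_{B^c}=\xi]-\E F
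\]
as a function of $\vartheta$. Its mean over $\xi$ is $\Phi$. It is a sum of $q$ terms, one for each cost, and each term is an average of functions $G_O$ with weights that do not depend on $\vartheta$. By \eqref{eq:potential}, it satisfies \eqref{eq:tilt-hyp} with $A=C_1$ and $V=r^d$.

The volume bound in the proof of Lemma~\ref{lem:counts} gives $\E\dist(z,\cP\setminus B)\le C_1r$. Since $d-6\gamma\ge1$, \eqref{eq:oscillation} implies $\E\osc(U_\xi-\Phi)\le C_1r^{d-6\gamma}$. Also, by \eqref{eq:derivative},
\[
 \partial_{\theta_e}(U_\xi-\Phi)=-\eps\eta^d\sin\theta_e\;w_e .
\]
Apply Theorem~\ref{thm:tilt} with $h=r^{-3\gamma}/(2A)$. Averaging over the frozen angles and summing over the families gives
\[
 \sum_{e\subset B^-}\E_\pi\bigl[\sin^2\theta_e\;\E w_e^2\bigr]\le C_1\eps^{-2}r^{d-3\gamma}.
\]
By Lemma~\ref{lem:counts}, $\pi(|\sin\theta_e|\le r^{-\gamma})\le C_0r^{-\gamma}$. On that event use $|w_e|\le2K\eta$, and on its complement use the last display.
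\end{proof}

\section{Approximation by independent blocks}\label{sec:blocks}

We use the orthonormal basis of products of Charlier polynomials in the counts, indexed by $\alpha\in\{0,1,\dots\}^{\cI}$. The basis element with index $\alpha$ depends only on the counts in $\supp\alpha$. The coefficients of $g$ are
\[
 \hat g(\alpha)=\sqrt{m^\alpha/\alpha!}\ \E D^\alpha g,\qquad D^\alpha=\prod_jD_j^{\alpha_j};
\]
see \citet[Chapter~18]{LastPenrose2017}. In particular, if $\alpha_j\ge1$,
\begin{equation}\label{eq:shift}
 \alpha_j\,\hat g(\alpha)^2=m_j\,\widehat{D_jg}(\alpha-1_j)^2 .
\end{equation}
Write $|\alpha|=\sum_j\alpha_j$. Summing \eqref{eq:shift} and using \eqref{eq:differences} gives
\begin{equation}\label{eq:degree}
 \Var F\le\sum_\alpha|\alpha|\,\hat F(\alpha)^2=\sum_jm_j\|D_jF\|_2^2\le C_0n .
\end{equation}
So terms of high degree are negligible. We must remove the terms of low degree whose support has large diameter.

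\subsection{Differences of higher order}

For $\alpha$ supported in $B$, put
\[
 w_{e,\alpha}=\E[D^\alpha W_eF\mid N_{B^c}]-\E D^\alpha W_eF .
\]

\begin{lemma}\label{lem:higher}
Let $J\ge k_1\ge1$ be integers. If $\supp\alpha\subset B$ and $|\alpha|\le k_1$, then
\[
 \E_\pi\E w_{e,\alpha}^2\le C\eps^{-2k_1}\bigl(\E_\pi\E w_e^2+\eps^{2J+2}\bigr),
\]
where $C$ depends on $J$ and $\eta_0$ but not on $B$, $e$ or $\alpha$.
\end{lemma}

\begin{proof}
The case $\alpha=0$ is immediate. Otherwise let $S=\supp\alpha$, and freeze all angles except $(\varphi_j)_{j\in S}$. The law of $N_{B^c}$ does not depend on the latter. For a fixed value of $N_{B^c}$, write $w_e=g(x)$, where $x_j=\cos\varphi_j$ for $j\in S$. By \eqref{eq:derivative} and \eqref{eq:differences},
\[
 \partial^\alpha g=(\eps\eta^d)^{|\alpha|}w_{e,\alpha},\qquad
 |\partial^\beta g|\le2K(2\eps)^{|\beta|}\quad\text{on }[-1,1]^S\text{ for all }\beta .
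\]
Let $P$ be the Taylor polynomial of $g$ at $0$ of degree $J$. Both $g-P$ and $\partial^\alpha(g-P)$ are bounded by $C\eps^{J+1}$ on $[-1,1]^S$. Let $\lambda$ be the law of $x$ when the angles are independent and uniform. The polynomials of degree at most $J$ in $|S|\le k_1$ variables form a finite-dimensional space, on which $\|\cdot\|_{L^2(\lambda)}$ is a norm. Hence $\sup|\partial^\alpha P|\le C\|P\|_{L^2(\lambda)}$, and so
\[
 \sup|\partial^\alpha g|^2\le C\Bigl(\int g^2\,d\lambda+\eps^{2J+2}\Bigr).
\]
By Lemma~\ref{lem:counts}, $\lambda$ is at most $C$ times the conditional law of $x$ under $\pi$. Integrate over $N_{B^c}$ and then over the frozen angles.
\end{proof}

\subsection{Terms of large diameter}

Fix $\eta_0$ and integers $k,k'\ge2$, and put $k_1=k+k'$. Define
\[
 \sigma_0=0,\qquad \sigma_{l+1}=\frac{dk_1\sigma_l+2k_1+3}{\gamma}\quad(0\le l<k),
\]
and set
\begin{equation}\label{eq:scales}
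 c=\min\Bigl\{\frac{\alpha_0}d,\frac1{8d(\sigma_k+1)}\Bigr\},\qquad
 \eps=n^{-c},\qquad R_l=\lceil\eta_0^{-2}\rceil\,\lceil\eps^{-\sigma_l}\rceil .
\end{equation}
As $n\to\infty$, $R_0$ is constant, $R_l/R_{l+1}\to0$, and $R_k/M\to0$. Distances in $\cI$ are measured in the maximum norm.

\begin{proposition}\label{prop:local}
With these choices,
\[
 \limsup_{n\to\infty}\frac1n\,\E_\pi\sum_{\alpha:\ \diam\supp\alpha>R_k}\hat F(\alpha)^2
 \le C_0\Bigl(\frac1k+k\eta_0^2\Bigr)+C_1\frac k{k'} .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:degree}, the indices with $|\alpha|>k$ contribute at most $C_0/k$. For $j\in\cI$, let $Q_j^l=\{i\in\cI:|i-j|_\infty\le R_l\}$. For $0\le l<k$, let $\Pi_{j,l}$ be the orthogonal projection onto the basis elements whose indices $\beta$ satisfy
\[
 \supp\beta\cap(Q_j^{l+1}\setminus Q_j^l)=\varnothing,\qquad
 \supp\beta\not\subset Q_j^{l+1},\qquad
 \sum_{i\in Q_j^l\setminus Q_j^0}\beta_i\le k .
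\]
Suppose that $|\alpha|\le k$ and $\diam\supp\alpha>R_k$. Choose $j\in\supp\alpha$ with $\supp\alpha\not\subset Q_j^k$. At least one of the $k$ annuli $Q_j^{l+1}\setminus Q_j^l$ misses the support. For that $l$, the index $\beta=\alpha-1_j$ satisfies all three conditions. By \eqref{eq:shift}, the total contribution of these $\alpha$ is at most
\begin{equation}\label{eq:annuli}
 \frac1n\sum_{l<k}\sum_jm_j\,\E_\pi\|\Pi_{j,l}D_jF\|_2^2
 \le\frac1a\sum_{l<k}\frac1{M^d}\sum_j\E_\pi\|\Pi_{j,l}D_jF\|_2^2 .
\end{equation}

We next replace the addition of a point by the movement of a point. Abbreviate $Q=Q_j^0$ and $\Pi=\Pi_{j,l}$. The three conditions do not involve $\beta_i$ for $i\in Q$, so $\Pi$ commutes with multiplication by bounded functions of $N_Q$. Let $E$ be the event that $Q$ contains no point. On $E^c$, choose an occupied cell $j^*\in Q$ and a simple path of bonds in $Q$ from $j$ to $j^*$, both as functions of $N_Q$. Telescoping along the path gives
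\[
 D_jF=\1_ED_jF+\1_{E^c}D_{j^*}F+\sum_{e\subset Q}\chi_e(N_Q)\,W_eF,\qquad\chi_e\in\{-1,0,1\}.
\]
For large $n$, the volume of $Q$ is at least $(R_0\eta)^d\ge(2\eta_0)^{-d}$. By Cauchy--Schwarz and \eqref{eq:differences},
\[
 \|\1_ED_jF\|_2^2\le C_0\exp\{-a(2\eta_0)^{-d}/2\}\le C_0\eta_0^2 .
\]
The second term is bounded by $C_0\eta_0$, again by \eqref{eq:differences}. Since $Q$ contains at most $C_1$ bonds,
\begin{equation}\label{eq:add-to-move}
 \|\Pi D_jF\|_2^2\le C_0\eta_0^2+C_1\sum_{e\subset Q}\|\Pi W_eF\|_2^2 .
\end{equation}

Fix $l$ and put $r=R_{l+1}$. Tile $\cI$ by cubes of $r^d$ cells, starting from a corner. Call $j$ good if it belongs to a complete tile $B$ and $Q_j^l\subset B^-$. The proportion of other indices is at most $C(R_l/r+r/M)$, which tends to zero. For those indices we use $\|\Pi W_eF\|_2\le K$.

Let $j$ be good. By \eqref{eq:shift}, the indices $\beta$ with $\sum_{i\in Q}\beta_i>k'$ contribute at most
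\[
 \frac1{k'}\sum_{i\in Q}m_i\|D_iW_eF\|_2^2\le\frac{C_1}{k'}
\]
to $\|\Pi W_eF\|_2^2$. Every remaining index has the form $\alpha+\beta'$, where $\supp\alpha\subset Q_j^l$, $|\alpha|\le k_1$, and $\beta'\ne0$ is supported outside $Q_j^{l+1}$. Since $B\subset Q_j^{l+1}$, the support of $\beta'$ lies in $B^c$. Parseval's identity in the variables $N_{B^c}$ gives
\[
 \sum_{\beta'\ne0,\ \supp\beta'\subset B^c}\widehat{W_eF}(\alpha+\beta')^2
 =\frac{m^\alpha}{\alpha!}\,\E w_{e,\alpha}^2 .
\]
There are at most $CR_l^{dk_1}$ choices of $\alpha$, and $m^\alpha\le C$. Apply Lemma~\ref{lem:higher} with a fixed integer $J\ge dk_1\sigma_k+2k_1$. We obtain
\[
 \E_\pi\|\Pi W_eF\|_2^2\le\frac{C_1}{k'}+CR_l^{dk_1}\eps^{-2k_1}\bigl(\E_\pi\E w_e^2+\eps^{2J+2}\bigr).
\]
Each bond lies in at most $C_1$ of the sets $Q_j^0$, and there are at most $(M/r)^d$ complete tiles. Proposition~\ref{prop:exterior} therefore gives
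\[
 \frac1{M^d}\sum_{j\text{ good}}\ \sum_{e\subset Q_j^0}\E_\pi\|\Pi_{j,l}W_eF\|_2^2
 \le\frac{C_1}{k'}+CR_l^{dk_1}\eps^{-2k_1}\bigl(\eps^{-2}R_{l+1}^{-\gamma}+\eps^{2J+2}\bigr).
\]
By the choice of $\sigma_{l+1}$ and $J$, the last term is at most $C\eps$. Substitute into \eqref{eq:add-to-move} and \eqref{eq:annuli}.
\end{proof}

\subsection{The block sum}

\begin{definition}\label{def:additive}
An intensity $u$ of the form \eqref{eq:intensity} is \emph{$\kappa$-additive} if $|\int_\Lambda u-n|\le\kappa\sqrt n$ and the following holds. There are a partition of $\Lambda$ into boxes $B$ of volume at most $\kappa n$, and centered $\R^q$-valued functions $Y_B$ of $\cP\cap B$, such that
\[
 \E\Bigl|\mathbf H(\cP)-\E\mathbf H(\cP)-\sum_BY_B\Bigr|^2\le\kappa n,\qquad
 \sum_B\E|Y_B|^4\le\kappa n^2 .
\]
\end{definition}

\begin{corollary}\label{cor:additive}
For all $\kappa,\delta>0$ there are $\eta_0>0$ and $0<c\le\alpha_0/d$ such that, for large $n$ and $\eps=n^{-c}$, the intensity is $\kappa$-additive with $\pi$-probability at least $1-\delta$.
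\end{corollary}

\begin{proof}
Use the scales \eqref{eq:scales}, and put $\ell=R_k\lceil1/\eps\rceil$. Partition $\cI$ by a grid of period $\ell$, and let
\[
 Y_B=\E[\mathbf H(\cP)\mid N_B]-\E\mathbf H(\cP).
\]
In each coordinate, $\sum_BY_B$ is the projection of $F$ onto the nonzero indices supported in a single box. A uniformly shifted grid splits a given set of diameter at most $R_k$ with probability at most $d\eps$. So for each $u$, by \eqref{eq:degree}, some shift loses at most $C_0\eps n$ of the squared coefficients with such supports, summed over all $q$ costs. Choose that shift. By \eqref{eq:discretize} and Proposition~\ref{prop:local},
\[
 \limsup_{n\to\infty}\frac1n\,\E_\pi\E\Bigl|\mathbf H(\cP)-\E\mathbf H(\cP)-\sum_BY_B\Bigr|^2
 \le C_0\Bigl(\frac1k+k\eta_0^2\Bigr)+C_1\frac k{k'} .
\]
Choose $k$, then $\eta_0$, and then $k'$, so that the right side is less than $\kappa\delta/2$. By Markov's inequality, the required $L^2$ bound fails with probability at most $\delta/2$ for large $n$.

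Resampling the counts of $B$ one at a time and using Lemma~\ref{lem:counts} gives $\|Y_B\|_4\le C_0\ell^d$. The choice of $c$ gives $\ell^{4d}\le C\sqrt n$. Thus $\sum_B\E|Y_B|^4\le Cn^{3/2}$, and each box has volume $o(n)$. Finally, the bond terms in \eqref{eq:intensity} preserve total mass, so
\[
 \int_\Lambda u-n=\eps\eta^d\sum_j\cos\varphi_j .
\]
The cell angles are independent and uniform under $\pi$. This sum therefore has second moment at most $\eps^2n=o(n)$.
\end{proof}

\section{Fixed sample sizes}\label{sec:fixed}

We condition on a narrow window of Poisson counts, following \citet[Section~3.4]{Su2026}.

\begin{lemma}\label{lem:fixed}
For every $\delta>0$ there is $\kappa>0$ such that, if $n\ge1/\kappa$ and $u$ is $\kappa$-additive, then the density \eqref{eq:density} satisfies \eqref{eq:criterion}. The value of $\kappa$ does not depend on $\eta_0$ or $\eps$. Moreover, $\|Z_{n,f}\|_4\le C_0$ for every density of the form \eqref{eq:density}.
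\end{lemma}

\begin{proof}
Let $X_1,X_2,\dots$ be independent points in $\Lambda$ with density proportional to $u$, and put $h_i=\mathbf H(X_1,\dots,X_i)$. By homogeneity, $Z_{n,f}$ has the law of $(h_n-\E h_n)/\sqrt n$. The density of $X_1$ is at least $a^2/n$, so (H2) gives
\begin{equation}\label{eq:step}
 \|h_{i+1}-h_i\|_4\le C_0,\qquad i\ge n/2 .
\end{equation}
Resampling one point thus changes $h_n$ by at most $C_0$ in $L^4$, and the Doob increments of $h_n$ obey the same bound. The square-function inequality of \citet{Burkholder1973} and Minkowski's inequality give $\|Z_{n,f}\|_4\le C_0$.

If the first assertion fails, there is a sequence of counterexamples with $\kappa\to0$, and hence $n\to\infty$. Realize $\cP$ as $\{X_1,\dots,X_{N^*}\}$ with an independent Poisson variable $N^*$. Put
\[
 Z=\frac{\mathbf H(\cP)-\E\mathbf H(\cP)}{\sqrt n},\qquad\zeta=\frac{N^*-\E N^*}{\sqrt n}.
\]
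Their variances are bounded, by \eqref{eq:discretize} and \eqref{eq:degree}. Up to an error tending to zero in $L^2$, the pair $(Z,\zeta)$ is a sum of independent centered vectors, one for each box. The sum of their fourth moments tends to zero. By Lyapunov's theorem, along a subsequence $(Z,\zeta)$ converges weakly to a centered Gaussian pair $(G,\zeta_\infty)$ with $\Var\zeta_\infty=1$. The vector
\[
 G_0=G-\Cov(G,\zeta_\infty)\,\zeta_\infty
\]
is centered Gaussian and independent of $\zeta_\infty$.

Let $\psi$ be bounded and $1$-Lipschitz, and fix $\tau>0$. On $\{|\zeta|\le\tau\}$ we have $|N^*-n|\le(\tau+\kappa)\sqrt n$. By \eqref{eq:step}, for large $n$,
\[
 \Bigl|\E\bigl[\psi(Z)\bigm||\zeta|\le\tau\bigr]-\E\psi\Bigl(\frac{h_n-\E\mathbf H(\cP)}{\sqrt n}\Bigr)\Bigr|\le C_0(\tau+\kappa).
\]
The conditional expectation converges to $\E[\psi(G)\mid|\zeta_\infty|\le\tau]$, which is within $C_0\tau$ of $\E\psi(G_0)$. Letting $\tau\downarrow0$ shows that $(h_n-\E\mathbf H(\cP))/\sqrt n$ converges weakly to $G_0$.

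This sequence and $(h_n-\E h_n)/\sqrt n$ are both tight, so their deterministic difference is bounded. Both are then bounded in $L^4$, and convergence of the means forces the difference to zero. Thus $Z_{n,f}\to G_0$ weakly and with second moments, which is convergence in $W_2$. The Gaussian laws with covariance $\Cov Z_{n,f}$ have the same $W_2$ limit. This contradicts the failure of \eqref{eq:criterion}.
\end{proof}

\section{Tours and the Held--Karp relaxation}\label{sec:applications}

Let $T$ be the minimum length of a closed tour; on two points the tour uses their edge twice. The Held--Karp value $L$ is the minimum in (H1) over nonnegative weights for which every point has degree $2$ and every nontrivial cut has weight at least $2$. Both costs are zero on at most one point.

We use the parsimonious property of \citet[Theorem~1]{GoemansBertsimas1993} in the following form, which is also \citet[Lemma~8.2]{Su2026}:
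\begin{quote}
(P) If nonnegative edge weights on a configuration $S'$ give every nontrivial cut weight at least $2$, then their total cost is at least $L(S)$ for every $S\subset S'$.
\end{quote}
For tours, the corresponding fact is that an Euler circuit of a connected multigraph with even degrees can be shortcut to a tour of any subset of its vertices.

\subsection{Patching along the boundary}

\begin{lemma}\label{lem:admissible}
For every $d\ge2$, the costs $T$ and $L$ are admissible.
\end{lemma}

\begin{proof}
Condition (H1) holds by definition. Shortcutting and (P) show that both costs increase when a point is added. Attaching the new point to a nearest old point by an edge of weight $2$ shows that the increase is at most twice their distance. This proves (H2).

In (H3) we may assume that $O$ is nonempty. Join optimal solutions on $I$ and $O+z$ by an edge of weight $2$ from a point of $I$ to $z$. For either cost, this gives
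\[
 H(I+O)\le H(I)+H(O+z)+2\sqrt d\,r .
\]

For the other direction, let $m=|I|$ and $t=\lceil m^{1/(d-1)}\rceil$. Let $\Gamma$ be the grid of spacing $r/t$ on $\partial B$, which contains $z$. It has a spanning tree of length at most $C_drt^{d-2}$. Take an optimal solution on $I+O$. For each edge from $I$ to $O$, choose a point where its segment meets $\partial B$ and a nearest point $g\in\Gamma$. Replace the edge by two edges through $g$ with the same weight. These crossing edges have total weight at most $2m$, so the cost increases by at most $4\sqrt d\,mr/t$. We obtain one weighted graph on $I+\Gamma$ and another on $O+\Gamma$. Add the spanning tree, with weight $2$, to each.

In either graph, a cut that splits $\Gamma$ crosses the tree. Any other nontrivial cut has a side contained in $I$ or in $O$, and it has the same weight as the corresponding cut in the original solution. So every nontrivial cut has weight at least $2$, and (P) applies to $L$. For $T$, the two multigraphs are connected and their odd vertices lie in $\Gamma$. One more copy of a subset of the tree edges makes all degrees even, and we can then shortcut. In both cases
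\[
 H(I)+H(O+z)\le H(I+O)+4\sqrt d\,mr/t+6C_drt^{d-2}.
\]
Since $m^{1/(d-1)}\le t\le2m^{1/(d-1)}$, this proves (H3).
\end{proof}

\subsection{Nondegeneracy and the Gaussian limits}

From now on $\mathbf H=(T,L)$. The next proof adapts \citet[Proposition~7.1]{Su2026} to a boundary error that grows with the number of points.

\begin{lemma}\label{lem:nondegenerate}
For every $a'>0$ there is $C'<\infty$ such that, for all large $n$ and all densities with $a'\le f\le1/a'$,
\[
 I/C'\preceq\Cov Z_{n,f}\preceq C'I .
\]
\end{lemma}

\begin{proof}
The upper bound follows from the argument after \eqref{eq:step}, which uses only a lower bound on the density. For the lower bound, let $m=t^d$ with $t$ a large integer. We use three $m$-point configurations in $D$.

Let $S_0$ consist of coincident points, so that $\mathbf H(S_0)=0$. Let $S_1$ be a cubic grid of spacing $1/t$. Feasible weights sum to $m$, and the grid has a Hamiltonian path through neighboring points. Hence
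\[
 m/t\le L(S_1)\le T(S_1)\le m/t+\sqrt d ,
\]
and $m^{1/d-1}\mathbf H(S_1)\to(1,1)$. For uniform random points, $m^{1/d-1}\mathbf H$ converges in probability to a constant vector $(\beta_T,\beta_L)$ \citep{BHH1959,GoemansBertsimas1991}, and $\beta_L<\beta_T$ for every $d\ge2$ \citep{FriezePegden2017}. Choose $S_2$ so that $m^{1/d-1}\mathbf H(S_2)$ has this limit.

The two limiting vectors are linearly independent, and $m^{1-1/(d-1)}=o(m^{1-1/d})$. We may therefore fix $m$ so that, for every unit vector $v\in\R^2$, some $i\in\{1,2\}$ satisfies
\[
 |v\cdot\mathbf H(S_i)|\ge3+2\sqrt2Km^{1-1/(d-1)} .
\]
For $i=0,1,2$, let $\mathcal U_i$ be a neighborhood of $S_i$ in $D^m$ on which $\mathbf H$ stays within distance $1$ of $\mathbf H(S_i)$.

Divide $D$ into $\lfloor n^{1/d}\rfloor^d$ cubes of side $s\ge n^{-1/d}$, and condition on their counts. The configurations in the cubes are then independent. Consider a cube with $m$ points, and let $\tilde I$ be its configuration rescaled to $D$. By (H3), the conditional mean of $v\cdot\mathbf H_{n,f}$ given $\tilde I$ equals $s\,v\cdot\mathbf H(\tilde I)$ plus a constant, with an error of at most $\sqrt2Ksm^{1-1/(d-1)}$. Its values on $\mathcal U_0$ and $\mathcal U_i$ thus differ by at least $s$. Both sets have conditional probability bounded below, so this conditional mean has variance at least $s^2/C'$.

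Each cube contains exactly $m$ points with probability bounded below. The centered conditional means for different cubes are orthogonal projections of $v\cdot\mathbf H_{n,f}$ onto orthogonal subspaces. Summing over the cubes gives $\Var(v\cdot\mathbf H_{n,f})\ge n^{1-2/d}/C'$, after increasing $C'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Decreasing $\eps_n$ if necessary, we may assume that $\eps_n\to0$. Apply Theorem~\ref{thm:criterion} with $\delta=1/i$. For all large $n$ it gives a density within $\eps_n/2$ of $f_0$ for which the left side of \eqref{eq:criterion} is at most $1/i$. Let $i=i(n)$ tend to infinity slowly enough that this holds for all large $n$.

To make the density smooth, extend it by reflection across the faces of $D$ and convolve with a narrow smooth kernel that is even in each coordinate. This preserves the total mass. For a sufficiently narrow kernel, the result is within $\eps_n$ of $f_0$ and arbitrarily close to the original density in $L^1$. At fixed $n$ the costs are bounded, so the law of $Z_{n,f}$ is continuous in $W_2$ as a function of $f\in L^1$. We may thus keep the left side of \eqref{eq:criterion} below $2/i(n)$. Lemma~\ref{lem:nondegenerate} gives the order of $\Sigma_n$ and allows us to standardize. When $f_0=1$, take $f_n=1$ for the finitely many remaining $n$.
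\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:baire}]
These densities form an open subset of a closed affine subspace of $C(D)$, and hence a Baire space. Let $\mathcal G_{n,i}$ be the set of densities for which $\Sigma_n$ is invertible and the left side of \eqref{eq:main} is at $W_2$ distance less than $1/i$ from $\cN_2(0,I)$. It is open, by the continuity used in the preceding proof. Lipschitz densities are dense, so Corollary~\ref{cor:main} shows that $\bigcup_{n\ge i}\mathcal G_{n,i}$ is dense for every $i$. The intersection of these sets over $i$ has the required property.
\end{proof}

\section{Scope of the criterion}\label{sec:scope}

Three questions are left open for $d\ge3$: the central limit theorem for exactly uniform points, a limit along all sample sizes for one fixed density, and convergence of $n^{2/d-1}\Sigma_n$. Our densities oscillate on the scale of the spacing between points. They tend to $f_0$ uniformly, but too slowly for the two sample laws to be close in total variation, so the limit does not transfer to $f_0$.

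The Gibbs weight enters only through Theorem~\ref{thm:tilt}. The following example shows that it cannot be dropped from that theorem.

\begin{example}\label{ex:untilted}
On $(\R/2\pi\mathbb Z)^\nu$ put $S=\sum_i\cos\vartheta_i$. For a fair sign $\xi$, let
\[
 U_\xi=g_\xi(S),\qquad g_\xi(t)=-\sqrt{\nu+(t+\xi\nu^{3/4})^2}.
\]
Then \eqref{eq:tilt-hyp} holds with $A=5$ and $V=\nu$, and $\osc(U_\xi-U)\le2\nu^{3/4}$. The left side of \eqref{eq:tilt} is therefore $O(\nu^{7/8})$. If $\mu$ is replaced by the uniform measure, it is $(1/2+o(1))\nu$.
\end{example}

\begin{proof}
We have $|g_\xi'|\le1$ and $-\nu^{-1/2}\le g_\xi''\le0$. With $s_i=\sin\vartheta_i$,
\[
 \nabla U_\xi=-g_\xi'(S)\,s,\qquad
 \nabla^2U_\xi=g_\xi''(S)\,ss^\top-g_\xi'(S)\diag(\cos\vartheta_i).
\]
Thus $\nabla^2U_\xi\preceq I$, $|\nabla U_\xi|^2\le\nu$, and $\|\nabla^2U_\xi\|^2\le4\nu$. Also $|U_\xi-U|\le\nu^{3/4}$. Taking $h$ of order $\nu^{-1/8}$ in \eqref{eq:tilt} gives the first bound. Under the uniform measure, $S$ has order $\sqrt\nu$, so $g_\xi'(S)\to-\xi$ in probability. Since $|s|^2/\nu\to1/2$, the second assertion follows by bounded convergence.
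\end{proof}

The example models two tied phases, with $\xi$ acting as a boundary condition that selects one of them. A proof for exactly uniform points would have to exclude this behavior for the unperturbed tour.

\end{document}
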